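\documentclass{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{enumitem}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\Db}{D^b}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbA}{\mathbb A}
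\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bR}{\mathbf R}

\title[Cohen--Macaulay sheaves and indecomposability]
{Maximal Cohen--Macaulay sheaves and indecomposability of derived
categories in dimensions three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F08, 14E30; Secondary 13C14, 14J35}
\keywords{semiorthogonal decompositions, extremal contractions,
maximal Cohen--Macaulay sheaves}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Wu and Zhang that the canonical
divisor of a smooth projective threefold or fourfold is nef whenever its
bounded derived category is semiorthogonally indecomposable. Their
case-by-case study of two-dimensional fibers is replaced by one
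construction, which produces a semiorthogonal component from the maximal
Cohen--Macaulay sheaves on the target of an extremal contraction.
\end{abstract}

\maketitle

\section{Introduction}

A step of the minimal model program should split off a piece of the
derived category \cite{BO1995,Kawamata2002}. In its weakest form, this
says that the derived category of a nonminimal smooth projective variety
is decomposable. Wu and Zhang \cite{WZ} proved it in dimensions three and
four by a detailed study of extremal contractions. In this paper we give
a homological proof, which needs no description of the special fibers of
divisorial or fiber type contractions of fourfolds.

\subsection{Background}

Let \(X\) be a smooth complex projective variety, with bounded derived
category of coherent sheaves \(\Db(X)\). Projective bundles and smooth
blow-ups have nontrivial semiorthogonal decompositions \cite{Orlov1992}.
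Curves of positive genus have none \cite{Okawa2011}, and neither do
varieties with finite canonical base locus \cite{KO2018}. Kawatani and
Okawa record the following expectation \cite[Conjecture~1.1]{KO2018}.

\begin{conjecture}
\label{conj}
If \(K_X\) is not nef, then \(\Db(X)\) has a nontrivial semiorthogonal
decomposition.
\end{conjecture}

It is motivated by the DK conjecture, whose inequality part is now known
to fail in every dimension at least three \cite{ZZ}.

If \(K_X\) is not nef, there is an extremal contraction \(f:X\to Y\), and
\(Lf^*\) is fully faithful. This decomposes the unbounded derived
category; see \cite{Nunez} for Fano fibrations. When \(Y\) is smooth it
also decomposes \(\Db(X)\). The difficulty lies with singular \(Y\),
where the projection \(Lf^*Rf_*\) does not preserve boundedness.

The proof in \cite{WZ}, which is the only earlier one we know, starts
from the classification of fourfold contractions
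\cite{Kawamata1989,Kachi1997,AW1998,Takagi1999}. For a contraction onto
a threefold, it runs through the list of two-dimensional fibers. In four
cases it determines the conormal sheaf, in order to show that \(Y\) is
smooth or that the fiber carries an exceptional sheaf. For a divisor
contracted to a surface, it glues local categorical resolutions in the
sense of \cite{Kuz2008} by descent.

\subsection{Main results}

We reprove the main result of \cite{WZ}.

\begin{theorem}[Wu--Zhang]
\label{thm:main}
Conjecture~\ref{conj} holds in dimensions three and four. That is, a
smooth projective threefold or fourfold whose bounded derived category
has only trivial semiorthogonal decompositions has nef canonical divisor.
\end{theorem}

The new ingredient is a way to enlarge \(Lf^*\Perf(Y)\) to a
semiorthogonal component. For a coherent sheaf \(M\) on \(Y\), put
\[
Z(M)=\cHom_X(f^*M,\cO_X),
\]
where neither operation is derived.

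\begin{theorem}
\label{thm:gorenstein}
Let \(f:X\to Y\) be an elementary \(K_X\)-negative contraction of a
smooth projective variety of dimension at most four. Assume that \(Y\) is
Gorenstein, that the fibers of \(f\) have dimension at most two, and that
\(\omega_X^{-1}\) is \(f\)-generated. Let \(\cD\subset\Db(X)\) be the
thick subcategory generated by the sheaves \(Z(M)\), for all maximal
Cohen--Macaulay sheaves \(M\) on \(Y\). Then
\(\Db(X)=\langle\cD,{}^\perp\cD\rangle\), and both components are nonzero.
\end{theorem}

The proof consists of dimension shifting along the pullback of a complete
resolution of \(M\). The theorem applies to every contraction of a
fourfold onto a threefold, and to every contraction of a divisor onto a
surface. It thus replaces all of \cite[Section~4]{WZ}, the descent
argument of \cite[Section~5.4]{WZ}, and the lists of fibers on which they
rest. A computation with a Hilbert polynomial also makes
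\cite{Takagi1999} unnecessary.

Besides the general facts in Proposition~\ref{prop:contraction}, we quote
three geometric results: Mori's theorem on threefolds, Kawamata's theorem
on small contractions of fourfolds, and the relative freeness of
\(-K_X\). The proof in \cite{WZ} depends on all three as well. We follow
\cite{WZ} in the easy cases, namely smooth targets, divisors contracted to
points and small contractions, and in the choice of the functor in
Lemma~\ref{lem:divisor}.

The tools for Theorem~\ref{thm:gorenstein} come from earlier work.
Pulling back maximal Cohen--Macaulay modules is the construction behind
the geometric McKay correspondence \cite{AV1985}. Complete resolutions and
Cohen--Macaulay approximations are taken from \cite{Buchweitz,AB1989}.
The class of sheaves in Section~\ref{sec:null} is used by Toda and Uehara
\cite{TU2010} to construct tilting bundles, extending work on
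one-dimensional fibers \cite{Bridgeland2002,VdB2004}.

\subsection{Contents}

Section~\ref{sec:background} collects standard material.
Section~\ref{sec:threefold} discusses exceptional divisors in any
dimension and settles the threefold case. Theorem~\ref{thm:gorenstein} is
proved in Section~\ref{sec:gorenstein} and applied to fourfolds in
Section~\ref{sec:fourfold}. Appendix~\ref{app:example}, which the proof
does not use, exhibits an isolated plane fiber over a singular point. The
table of fibers in \cite{WZ} does not allow for this possibility.

\subsection*{Conventions}
We work over \(\C\), and varieties are projective except in the appendix.
Derived functors always carry the letter \(R\) or \(L\). We write
\(\Dqc\) for the unbounded derived category of quasi-coherent sheaves and
\(\Perf\) for the category of perfect complexes. A full triangulated
subcategory is \emph{thick} if it is closed under direct summands. A
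sheaf \(F\) is \emph{\(f\)-generated} if \(f^*f_*F\to F\) is surjective.
We abbreviate maximal Cohen--Macaulay to MCM.

\section{Background on derived categories and birational geometry}
\label{sec:background}

Throughout this section, \(X\) is a smooth projective variety.

\subsection{Derived categories and semiorthogonal decompositions}

Let \(\cA,\cB\subset\Db(X)\) be full triangulated subcategories with
\(\Hom(\cB,\cA)=0\). Denote by \(\langle\cA,\cB\rangle\) the full
subcategory of objects \(G\) that fit into a distinguished triangle
\[
G'\longrightarrow G\longrightarrow G''\longrightarrow G'[1],
\qquad G'\in\cB,\quad G''\in\cA.
\]
An equality \(\Db(X)=\langle\cA,\cB\rangle\) is a \emph{semiorthogonal
decomposition}, and it is \emph{nontrivial} if \(\cA\neq0\) and
\(\cB\neq0\).

We use two standard facts. First, \(\langle\cA,\cB\rangle\) is
triangulated, and the triangle above is functorial in \(G\). An idempotent
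of \(G\) therefore splits the whole triangle, so
\(\langle\cA,\cB\rangle\) is thick whenever \(\cA\) and \(\cB\) are.
Second, if an exact functor \(\Phi\) to \(\Db(X)\) is fully faithful and
has a right adjoint, then
\(\Db(X)=\langle(\im\Phi)^\perp,\im\Phi\rangle\).

\subsection{Extremal contractions and categorical constructions}

If \(K_X\) is not nef, a \(K_X\)-negative extremal ray can be contracted
by a morphism \(f:X\to Y\) onto a normal projective variety with
\(f_*\cO_X=\cO_Y\) \cite[Theorem~3.7]{KM1998}. We call \(f\) an
\emph{elementary \(K_X\)-negative contraction}, and we fix one for the
rest of the section.

\begin{proposition}
\label{prop:contraction}
The contraction \(f\) has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The divisor \(-K_X\) is \(f\)-ample. A line bundle of degree zero
on some contracted curve is a pullback from \(Y\), so
\(\Pic X/f^*\Pic Y\cong\Z\).
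\item Either \(\dim Y<\dim X\) (\emph{fiber type}), or \(f\) is
birational. In the second case the exceptional locus is a prime divisor
\(E\) with \(-E\) \(f\)-ample (\emph{divisorial}), or it has codimension
at least two (\emph{small}).
\item A line bundle \(L\) has \(R^qf_*L=0\) for \(q>0\) if
\(L\otimes\omega_X^{-1}\) is \(f\)-ample, or if \(f\) is birational and
\(L\otimes\omega_X^{-1}\) is \(f\)-nef.
\item The variety \(Y\) is Cohen--Macaulay, and it is smooth if
\(\dim Y\leq2\).
\end{enumerate}
\end{proposition}

For (i) and (ii), see \cite[Theorem~3.7, Proposition~2.5 and
Lemma~3.39]{KM1998}. Part (iii) is relative Kawamata--Viehweg vanishing
\cite[Section~1-2]{KMM1987}, and (iv) is \cite[Proposition~1.2 and
Corollary~1.4]{AW1997}. By (iii), (iv) and Grothendieck duality,
\begin{equation}
\label{eq:push}
Rf_*\cO_X\cong\cO_Y,\qquad Rf_*\omega_X\cong\omega_Y[\dim Y-\dim X].
\end{equation}

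\begin{proposition}
\label{prop:free}
The line bundle \(\omega_X^{-1}\) is \(f\)-generated in each of the
following cases.
\begin{enumerate}[label=(\roman*)]
\item The contraction is birational and its fibers have dimension at most
two \cite[Theorem~5.1]{AW1993}; see also \cite[Corollary~1.11.1]{AW1997}.
\item \(\dim X=4\) and \(\dim Y=3\) \cite[Theorem~0.5(1)]{Kachi1997}.
\end{enumerate}
\end{proposition}

The next two lemmas are well known.

\begin{lemma}
\label{lem:factorial}
If \(f\) is of fiber type, then \(Y\) is Gorenstein, and every prime
divisor of \(X\) maps onto \(Y\) or onto a divisor of \(Y\).
\end{lemma}

\begin{proof}
A prime divisor \(D\subset X\) that does not dominate \(Y\) misses a
general fiber, and so has degree zero on a contracted curve. By
Proposition~\ref{prop:contraction}(i) and \(f_*\cO_X=\cO_Y\), we get
\(D=f^*D'\) for an effective Cartier divisor \(D'\). Since \(D\) is prime,
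so is \(D'\), and \(D'=f(D)\). Every prime divisor of \(Y\) is the image
of such a \(D\) and is therefore Cartier. In particular \(K_Y\) is
Cartier, and \(Y\) is Gorenstein because it is Cohen--Macaulay.
\end{proof}

\begin{lemma}
\label{lem:smooth}
If \(Y\) is smooth, then \(\Db(X)\) has a nontrivial semiorthogonal
decomposition.
\end{lemma}

\begin{proof}
The functor \(Lf^*:\Db(Y)\to\Db(X)\) has right adjoint \(Rf_*\), and it
is fully faithful by \eqref{eq:push} and the projection formula. Its image
contains \(\cO_X\). It does not contain \(\omega_X\), since
\(Lf^*Rf_*\omega_X\) is a shift of \(f^*\omega_Y\) while \(\omega_X\) is
negative on contracted curves.
\end{proof}

\section{The threefold case}
\label{sec:threefold}

We begin with two lemmas that hold in any dimension. Let \(f:X\to Y\) be
a divisorial elementary \(K_X\)-negative contraction of a smooth
projective variety, with exceptional divisor \(i:E\hookrightarrow X\).
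Give \(S=f(E)\) its reduced structure, and let \(g:E\to S\) be the induced
map. Let \(L\) be an \(f\)-ample generator of \(\Pic X/f^*\Pic Y\), and
put \(L_E=L|_E\). Define integers \(a,e\geq1\) by
\begin{equation}
\label{eq:ae}
\omega_X\equiv L^{-a},\qquad \cO_X(E)\equiv L^{-e}
\pmod{f^*\Pic Y}.
\end{equation}

\begin{lemma}
\label{lem:vanishing}
We have \(Rg_*\cO_E\cong\cO_S\). Moreover, \(Rg_*L_E^{-j}=0\) for
\(1\leq j\leq a\) and for \(e\leq j\leq a+e-1\). In particular,
\(Rg_*\cO_E(E)=0\).
\end{lemma}

\begin{proof}
Let \(j\leq a\). By Proposition~\ref{prop:contraction}(iii), the first
two terms of
\[
0\to L^{-j}(-E)\to L^{-j}\to L_E^{-j}\to0
\]
have no higher direct images. Hence neither does the third, and
\(f_*L^{-j}\to g_*L_E^{-j}\) is surjective. For \(j=0\) this gives
\(Rg_*\cO_E\cong\cO_S\). For \(j\geq1\) we have \(g_*L_E^{-j}=0\), because
\(E\) is reduced and covered by contracted curves. This proves the
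vanishing in the first range. By adjunction, \(\omega_E\) agrees with
\(L_E^{-a-e}\) up to a pullback from \(S\). Grothendieck duality therefore
turns the vanishing for \(j\) into the vanishing for \(a+e-j\).
\end{proof}

The functor \(\Phi=Ri_*Lg^*:\Dqc(S)\to\Dqc(X)\) has the right adjoint
\[
\Psi(G)=Rg_*i^!G\cong Rg_*\bigl(Li^*G\otimes\cO_E(E)\bigr)[-1].
\]

\begin{lemma}
\label{lem:divisor}
Suppose that \(\Psi\) maps \(\Db(X)\) into \(\Perf(S)\), as it does when
\(S\) is a point. Then \(\Db(X)\) has a nontrivial semiorthogonal
decomposition.
\end{lemma}

\begin{proof}
The cohomology sheaves of \(i^!Ri_*\cO_E\) are \(\cO_E\) in degree zero
and \(\cO_E(E)\) in degree one. By Lemma~\ref{lem:vanishing}, the unit
\(F\to\Psi\Phi F\) is an isomorphism for \(F=\cO_S\). Since this can be
tested locally on \(Y\), the same holds for every perfect \(F\). Thus
\(\Phi:\Perf(S)\to\Db(X)\) is fully faithful, and it has a right adjoint
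by hypothesis. Its image is nonzero and consists of objects supported on
\(E\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in dimension three]
Suppose that \(K_X\) is not nef. By Mori's theorem
\cite[Theorems~3.3 and~3.5]{Mori1982}, an elementary \(K_X\)-negative
contraction of a smooth projective threefold either has smooth target, or
is divisorial and contracts its exceptional divisor to a point. Apply
Lemma~\ref{lem:smooth} or Lemma~\ref{lem:divisor}.
\end{proof}

\section{Contractions onto Gorenstein varieties}
\label{sec:gorenstein}

In this section we prove Theorem~\ref{thm:gorenstein}. Let \(f:X\to Y\)
be an elementary \(K_X\)-negative contraction of a smooth projective
variety of dimension \(n\leq4\). We assume that its fibers have dimension
at most two and that
\[
\cO_X(1):=\omega_X^{-1}
\]
is \(f\)-generated. The Gorenstein hypothesis enters only in
Section~\ref{sec:mcm}. For \(F,G\in\Db(X)\), we write
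\[
\bR(F,G)=Rf_*R\cHom_X(F,G)\in\Db(Y),\qquad
\cE^j(F,G)=\mathcal H^j\bigl(\bR(F,G)\bigr).
\]

\subsection{Sheaves with vanishing direct images}
\label{sec:null}

Let \(\cU\) be the class of coherent sheaves \(V\) on \(X\) with
\[
Rf_*V=Rf_*V(-1)=0.
\]
The following lemma is known; compare \cite[Sections~2 and~6]{TU2010} and
\cite[Lemma~3.2.2]{VdB2004}.

\begin{lemma}
\label{lem:beilinson}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If a possibly unbounded complex \(G\) of coherent sheaves satisfies
\(Rf_*G=Rf_*G(-1)=0\), then its cohomology sheaves belong to \(\cU\).
\item If \(V\in\cU\), then \(V(1)\) is \(f\)-generated and
\(R^qf_*V(1)=0\) for \(q>0\).
\item The line bundles \(f^*A\otimes\cO_X(j)\), with \(A\in\Pic Y\) and
\(j\in\{-1,0,1\}\), generate \(\Db(X)\) as a thick subcategory.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on \(Y\), three general sections of \(\cO_X(1)\) define a finite
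morphism \(\pi:X\to\PP^2_Y\) with \(\pi^*\cO(1)=\cO_X(1)\). Let
\(p:\PP^2_Y\to Y\) be the projection. For \(G\in\Dqc(X)\), Beilinson's
resolution of the diagonal \cite{Beilinson1978} presents \(\pi_*G(1)\) as
an iterated extension of the three objects
\[
p^*Rf_*G(1-k)\otimes\Omega^k_{\PP^2_Y/Y}(k)[k],\qquad k=0,1,2.
\]
If \(Rf_*G=Rf_*G(-1)=0\), it follows that
\begin{equation}
\label{eq:beilinson}
\pi_*G(1)\cong p^*Rf_*G(1).
\end{equation}
The functors \(\pi_*\) and \(p^*\) are exact. So each cohomology sheaf
\(V\) of \(G\) satisfies \(\pi_*V(1)\cong p^*N\) for some sheaf \(N\) on
\(Y\). This proves (i). It also proves (ii), because
\(\pi^*\pi_*V(1)\to V(1)\) is surjective.

If \(G\in\Dqc(X)\) is right orthogonal to all shifts of the line bundles
in (iii), then \(Rf_*G(j)=0\) for \(j=-1,0,1\), and \(G=0\) by
\eqref{eq:beilinson}. A set of perfect complexes with this property
generates \(\Perf(X)=\Db(X)\) as a thick subcategory
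\cite[Theorems~2.1.2 and~3.1.1]{BV2003}.
\end{proof}

The next lemma is the only place where the bound \(n\leq4\) is used.

\begin{lemma}
\label{lem:ext}
For coherent sheaves \(F,G\) on \(X\), we have \(\cE^j(F,G)=0\) for
\(j>4\). For \(U,V\in\cU\), we have
\[
\cE^j(U,V)=0\quad\text{for }j\geq4,\qquad\qquad \bR(U,\cO_X)=0.
\]
\end{lemma}

\begin{proof}
Choose \(A\in\Pic Y\) so ample that all the sheaves
\(\cE^j(F,G)\otimes A\) are globally generated and have no higher
cohomology. By Serre duality,
\[
H^0\bigl(Y,\cE^j(F,G)\otimes A\bigr)\cong\Ext^j_X(F,G\otimes f^*A)
\cong\Ext_X^{n-j}\bigl(G(1)\otimes f^*A,F\bigr)^\vee .
\]
This vanishes for \(j>n\). If \(F=U\) and \(G=V\), it also vanishes for
\(j=n\). Indeed, \(V(1)\otimes f^*A\) is a quotient of a pullback from
\(Y\) by Lemma~\ref{lem:beilinson}(ii), and \(f_*U=0\). Finally,
\(\bR(U,\cO_X)=\bR(U(-1),\omega_X)\) is, up to shift, the Grothendieck
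dual of \(Rf_*U(-1)=0\).
\end{proof}

\subsection{Maximal Cohen--Macaulay sheaves}
\label{sec:mcm}

For the rest of the section, \(Y\) is Gorenstein. A coherent sheaf \(M\)
on \(Y\) is then MCM if and only if \(\cExt^j_Y(M,\cO_Y)=0\) for \(j>0\).
In that case \(M\) is reflexive and \(M^\vee\) is MCM
\cite[Theorem~3.3.10]{BH1993}. Splicing a resolution of \(M\) by vector
bundles with the dual of such a resolution of \(M^\vee\) gives a
\emph{complete resolution}. This is an exact complex of vector bundles
\[
\cdots\to Q_1\to Q_0\to Q_{-1}\to\cdots,\qquad M=\coker(Q_1\to Q_0).
\]
Each \(M_i=\coker(Q_{i+1}\to Q_i)\) is a syzygy of arbitrarily high order,
hence MCM. It follows that the dual complex \(Q_\bullet^\vee\) is also
exact.

\begin{lemma}[Auslander--Buchweitz \cite{AB1989}]
\label{lem:approx}
For every coherent sheaf \(F\) on \(Y\), there is an exact sequence
\(0\to C\to M\to F\to0\) with \(M\) MCM and \(C\) perfect.
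\end{lemma}

\begin{proof}
We recall the argument, to show that it works globally. If \(F\) is MCM,
take \(M=F\). Otherwise use induction on the largest \(j\) with
\(\cExt^j_Y(F,\cO_Y)\neq0\). Write \(F=Q/F'\) with \(Q\) a vector bundle.
By induction, \(F'=M'/C'\) with \(M'\) MCM and \(C'\) perfect. A complete
resolution embeds \(M'\) in a vector bundle \(Q'\) with MCM quotient
\(M''\). The perfect sheaf \(C=Q'/C'\) contains \(F'\), with quotient
\(M''\). The pushout \(M=(Q\oplus C)/F'\) is an extension of \(M''\) by
\(Q\), hence MCM. It is also an extension of \(F\) by \(C\).
\end{proof}

Fix an MCM sheaf \(M\) and a complete resolution \(Q_\bullet\). Let \(T\)
be the complex on \(X\) with terms \(T^i=f^*Q_i^\vee\) and differentials
\(d^i:T^i\to T^{i+1}\). Put
\[
Z_i=\ker d^i=Z(M_i),\qquad B_i=\im d^i,\qquad U_i=\mathcal H^i(T).
\]
Thus \(Z_0=Z(M)\), and for every \(i\in\Z\) there are exact sequences
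\begin{equation}
\label{eq:two}
0\to Z_i\to T^i\to B_i\to0,\qquad
0\to B_i\to Z_{i+1}\to U_{i+1}\to0.
\end{equation}

\begin{lemma}
\label{lem:tate}
All the sheaves \(U_i\) belong to \(\cU\).
\end{lemma}

\begin{proof}
Let \(j\in\{0,-1\}\). Since \(f_*\) has finite cohomological dimension,
there is a convergent spectral sequence
\[
E_1^{i,q}=Q_i^\vee\otimes R^qf_*\cO_X(j)\ \Longrightarrow\ R^{i+q}f_*T(j).
\]
By \eqref{eq:push}, it has a single nonzero row. That row is the exact
complex \(Q_\bullet^\vee\) tensored with the line bundle \(\cO_Y\) or
\(\omega_Y\). Hence \(Rf_*T(j)=0\), and Lemma~\ref{lem:beilinson}(i)
applies.
\end{proof}

The next two lemmas follow by dimension shifting along \eqref{eq:two}.

\begin{lemma}
\label{lem:Z}
Let \(M\) be an MCM sheaf.
\begin{enumerate}[label=(\roman*)]
\item For \(V\in\cU\), we have \(\cE^j(Z(M),V)=0\) unless \(j\in\{0,1\}\).
\item The evaluation map \(M\to f_*\cHom_X(Z(M),\cO_X)\) gives an
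isomorphism \(M\cong\bR(Z(M),\cO_X)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since \(\bR(T^i,V)=Q_i\otimes Rf_*V=0\), we have
\(\cE^{j+1}(B_i,V)\cong\cE^j(Z_i,V)\). The second sequence in
\eqref{eq:two} therefore gives an exact sequence
\[
\cE^{j+1}(Z_{i+1},V)\to\cE^j(Z_i,V)\to\cE^{j+2}(U_{i+1},V).
\]
For \(j\geq2\), the last term vanishes by Lemma~\ref{lem:ext}. Then
\(\cE^j(Z_0,V)\) is a quotient of \(\cE^{j+k}(Z_k,V)\) for all \(k\geq0\),
and this is zero once \(j+k>4\).

(ii) Lemma~\ref{lem:ext} gives \(\bR(U_{i+1},\cO_X)=0\), so
\(\bR(B_i,\cO_X)\cong\bR(Z_{i+1},\cO_X)\). Also \(\bR(T^i,\cO_X)=Q_i\).
The first sequence in \eqref{eq:two} thus gives a distinguished triangle
\[
\bR(Z_{i+1},\cO_X)\to Q_i\to\bR(Z_i,\cO_X)\to\bR(Z_{i+1},\cO_X)[1].
\]
For \(j\geq1\) we get \(\cE^j(Z_i,\cO_X)\cong\cE^{j+1}(Z_{i+1},\cO_X)\),
and by iteration these sheaves vanish. The triangles are therefore short
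exact sequences of sheaves. The composite
\(Q_1\twoheadrightarrow\cE^0(Z_1,\cO_X)\hookrightarrow Q_0\) is the
differential of \(Q_\bullet\). Hence the evaluation map
\(Q_0\to\cE^0(Z_0,\cO_X)\) identifies its target with
\(\coker(Q_1\to Q_0)=M\).
\end{proof}

\begin{lemma}
\label{lem:criterion}
Let \(P\in\Db(X)\). Suppose that \(\bR(P,\cO_X)=0\), and that
\(\cE^j(P,V)=0\) for all \(V\in\cU\) and \(j\notin\{0,1\}\). Then
\(\bR(P,Z(M))=0\) for every MCM sheaf \(M\).
\end{lemma}

\begin{proof}
Since \(\bR(P,T^i)=\bR(P,\cO_X)\otimes Q_i^\vee=0\), we have
\(\cE^j(P,B_i)\cong\cE^{j+1}(P,Z_i)\). This gives exact sequences
\[
\cE^{j-1}(P,U_{i+1})\to\cE^{j+1}(P,Z_i)\to\cE^j(P,Z_{i+1})
\to\cE^j(P,U_{i+1}).
\]
By hypothesis, the middle map is surjective for \(j\geq2\) and injective
for \(j\leq0\). So for every \(k\geq0\) there are maps
\[
\cE^{m+k}(P,Z_{-k})\twoheadrightarrow\cE^m(P,Z_0)\quad\text{if }m\geq2,
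\qquad
\cE^m(P,Z_0)\hookrightarrow\cE^{m-k}(P,Z_k)\quad\text{if }m\leq1.
\]
The complex \(P\) is bounded and the \(Z_i\) are sheaves. By
Lemma~\ref{lem:ext}, \(\cE^l(P,Z_i)=0\) when \(|l|\) exceeds a bound
independent of \(i\). Taking \(k\) large gives \(\cE^m(P,Z_0)=0\) for
every \(m\).
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:gorenstein}]
Let \(\cP\subset\Db(X)\) consist of the objects \(P\) with
\(\bR(P,Z(M))=0\) for all MCM sheaves \(M\). Then \(\Hom(\cP,\cD)=0\).
Both \(\cD\) and \(\cP\) are thick and stable under tensoring with
\(f^*\Pic Y\), so the same is true of \(\langle\cD,\cP\rangle\). Since
\(Z(Q)=f^*Q^\vee\) for a vector bundle \(Q\), the category \(\cD\)
contains \(Lf^*\Perf(Y)\), and in particular \(\cO_X\). By
Lemma~\ref{lem:beilinson}(iii), the equality
\(\Db(X)=\langle\cD,\cP\rangle\) will follow once we know that the right
side contains \(\cO_X(1)\) and \(\cO_X(-1)\).

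We claim that \(\langle\cD,\cP\rangle\) contains every \(G\in\Db(X)\)
such that
\begin{equation}
\label{eq:good}
\bR(G,\cO_X)\text{ is perfect,}\qquad
\cE^j(G,V)=0\ \text{ for all }V\in\cU\text{ and }j\notin\{0,1\}.
\end{equation}
Write \(\vee\) for the derived dual of a perfect complex, and put
\(N=\bR(G,\cO_X)=Rf_*G^\vee\). Dualizing the counit \(Lf^*N\to G^\vee\)
gives a distinguished triangle
\begin{equation}
\label{eq:triangle}
P\longrightarrow G\longrightarrow Lf^*N^\vee\longrightarrow P[1],
\end{equation}
with \(Lf^*N^\vee\in\cD\). The counit becomes an isomorphism after
applying \(Rf_*\), so \(\bR(P,\cO_X)=0\). For \(V\in\cU\), we have
\(\bR(Lf^*N^\vee,V)=N\otimes^LRf_*V=0\), so \(\bR(P,V)\cong\bR(G,V)\).
Lemma~\ref{lem:criterion} now gives \(P\in\cP\), which proves the claim.

The line bundle \(G=\cO_X(1)\) satisfies \eqref{eq:good}. Indeed,
\(N=Rf_*\omega_X\) is a shift of the line bundle \(\omega_Y\), and
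\(\bR(G,V)=Rf_*V(-1)=0\). Here the object \(P\) in \eqref{eq:triangle} is
nonzero, because \(\cO_X(1)\) is positive on contracted curves and so is
not a shift of \(f^*\omega_Y^{-1}\). Thus \(\cP\neq0\).

To treat \(\cO_X(-1)\), use Lemma~\ref{lem:approx} to choose an exact
sequence
\[
0\to C\to M\xrightarrow{\ \varphi\ }f_*\cO_X(1)\to0
\]
with \(M\) MCM and \(C\) perfect. Applying \(\cHom_X(-,\cO_X)\) to the
adjoint map \(f^*M\to\cO_X(1)\) gives a map
\(\alpha:\cO_X(-1)\to Z(M)\). Let \(G\) be its cone. We have
\(Rf_*\cO_X(1)=f_*\cO_X(1)\) by Proposition~\ref{prop:contraction}(iii),
so Lemma~\ref{lem:Z}(ii) identifies \(\bR(\alpha,\cO_X)\) with
\(\varphi\). Hence \(\bR(G,\cO_X)\cong C\) is perfect. For \(V\in\cU\),
there is an exact sequence
\[
R^{j-1}f_*V(1)\to\cE^j(G,V)\to\cE^j(Z(M),V).
\]
The left term vanishes for \(j\neq1\) by Lemma~\ref{lem:beilinson}(ii),
and the right term vanishes for \(j\notin\{0,1\}\) by
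Lemma~\ref{lem:Z}(i). So \(G\) satisfies \eqref{eq:good} and lies in
\(\langle\cD,\cP\rangle\). Since \(Z(M)\in\cD\), the same is true of
\(\cO_X(-1)\).

We conclude that \(\Db(X)=\langle\cD,\cP\rangle\), with both components
nonzero. In particular, \(\cP={}^\perp\cD\).
\end{proof}

\section{The fourfold case}
\label{sec:fourfold}

Let \(X\) be a smooth projective fourfold with \(K_X\) not nef, and let
\(f:X\to Y\) be an elementary \(K_X\)-negative contraction. We find a
nontrivial semiorthogonal decomposition for each type of \(f\).

Suppose first that \(f\) is of fiber type. If \(\dim Y\leq2\), then \(Y\)
is smooth and Lemma~\ref{lem:smooth} applies. If \(\dim Y=3\), then by
Lemma~\ref{lem:factorial} the target is Gorenstein and the fibers have
dimension at most two. By Proposition~\ref{prop:free}(ii),
Theorem~\ref{thm:gorenstein} applies.

A birational contraction has type \((r,s)\) if its exceptional locus has
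dimension \(r\) and the image of that locus has dimension \(s\). For
divisorial contractions we use the notation of
Section~\ref{sec:threefold}.

\subsection{The \texorpdfstring{\((2,0)\)}{(2,0)} case}

Suppose that \(f\) is small. Kawamata's theorem
\cite[Theorem~1.1]{Kawamata1989} states that the exceptional locus is a
disjoint union of planes, each with normal bundle
\(\cO_{\PP^2}(-1)^{\oplus2}\). For such a plane \(F\), the Koszul
resolution shows that the nonzero sheaves \(\cExt_X^q(\cO_F,\cO_F)\) are
\(\cO_F\), \(\cO_F(-1)^{\oplus2}\) and \(\cO_F(-2)\), for \(q=0,1,2\). The
last two are acyclic, so \(R\Hom_X(\cO_F,\cO_F)\cong\C\). The functor
\(\Db(\C)\to\Db(X)\) sending \(\C\) to \(\cO_F\) is therefore fully
faithful. It has right adjoint \(R\Hom_X(\cO_F,-)\), and its image is
supported on \(F\). This gives a nontrivial decomposition.

\subsection{The \texorpdfstring{\((3,0)\)}{(3,0)} case}

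Here \(S\) is a point, and Lemma~\ref{lem:divisor} applies.

\subsection{The \texorpdfstring{\((3,1)\) and \((3,2)\)}{(3,1) and (3,2)} cases}

Each nontrivial fiber is a proper closed subset of the irreducible
threefold \(E\), so it has dimension at most two. By
Proposition~\ref{prop:free}(i), \(\cO_X(1)=\omega_X^{-1}\) is
\(f\)-generated. Let \(a,e\) be as in \eqref{eq:ae}.

If \(e=1\), then \(\omega_X\cong f^*A\otimes\cO_X(aE)\) for some
\(A\in\Pic Y\). The reflexive sheaves \(\omega_Y\) and \(A\) agree outside
\(S\), which has codimension at least two, so \(\omega_Y\cong A\). Thus
\(Y\) is Gorenstein, and Theorem~\ref{thm:gorenstein} applies.

Suppose that \(e\geq2\). We count the roots of a Hilbert polynomial, as in
the method of Kobayashi--Ochiai and Fujita; see \cite[Section~1]{AW1997}.
Let \(F\) be a general fiber of \(g\). The polynomial
\(h(t)=\chi(F,L^t|_F)\) has degree at most two. By generic flatness, base
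change and Lemma~\ref{lem:vanishing},
\[
h(0)=1,\qquad h(-1)=h(-e)=h(-(a+e-1))=0.
\]
Since \(h\) has at most two roots, we get \(a=1\) and
\(h(t)=(t+1)(t+e)/e\). Now \(h(1)=2+2/e\) is an integer, so \(e=2\).

We may therefore take \(L=\cO_X(1)\). Up to a shift and a twist by a line
bundle on \(S\), the complex \(\Psi(f^*A\otimes\cO_X(j))\) is
\(Rg_*L_E^{j-2}\). By Lemma~\ref{lem:vanishing}, this is zero for
\(j=0,1\) and is \(\cO_S\) for \(j=2\). The line bundles
\(f^*A\otimes\cO_X(j)\) with \(j=0,1,2\) generate \(\Db(X)\) as a thick
subcategory, by Lemma~\ref{lem:beilinson}(iii) twisted by \(\cO_X(1)\).
Hence \(\Psi\) maps \(\Db(X)\) into \(\Perf(S)\), and
Lemma~\ref{lem:divisor} applies.

\subsection*{Completion of the proof}

By Proposition~\ref{prop:contraction}(ii), these cases exhaust the
elementary \(K_X\)-negative contractions of \(X\). So \(\Db(X)\) has a
nontrivial semiorthogonal decomposition whenever \(K_X\) is not nef.
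Together with Section~\ref{sec:threefold}, this proves
Theorem~\ref{thm:main}. \qed

\appendix
\section{An example of a plane fiber over a singular point}
\label{app:example}

The following example gives a further reason to avoid a case analysis of
the fibers. Let
\[
Y=\{xy=z^2-w^3\}\subset\bbA^4,
\]
a normal threefold that is singular at the origin. The formulas
\[
w=ad-bc,\qquad x=a^2-wb^2,\qquad y=c^2-wd^2,\qquad z=ac-wbd
\]
define a morphism \(\bbA^4_{a,b,c,d}\to Y\). View this \(\bbA^4\) as the
chart \(t=1\) of \(\PP^4_{[t:a:b:c:d]}\). Let \(X\subset\PP^4\times Y\) be
the closure of the graph, and let \(f:X\to Y\) be the projection.

\begin{proposition}
\label{prop:example}
The variety \(X\) is a smooth fourfold, and \(\Pic X\) is generated by
\(\omega_X^{-1}\cong\cO_{\PP^4}(1)|_X\). The morphism \(f\) is surjective
with connected fibers. Its reduced fiber over the origin is a linear
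\(\PP^2\subset\PP^4\), and all other fibers are curves.
\end{proposition}

\begin{proof}
The following homogeneous equations hold on the graph, and hence on \(X\):
\begin{gather}
t^2w=ad-bc,\qquad t^2x=a^2-wb^2,\qquad t^2y=c^2-wd^2,\label{eq:quadrics}\\
xd=zb+wa,\qquad xc=za+w^2b,\qquad yb=zd-wc,\qquad ya=zc-w^2d.
\label{eq:linear}
\end{gather}
By \eqref{eq:quadrics}, the charts \(t=1\), \(b=1\) and \(d=1\) cover
\(X\). The first is \(\bbA^4\). On the other two, we have respectively
\begin{align*}
w&=a^2-t^2x,& c&=ad-t^2w,& z&=xd-wa,& y&=zd-wc,\\
w&=c^2-t^2y,& a&=bc+t^2w,& z&=yb+wc,& x&=zb+wa.
\end{align*}
So \((t,a,d,x)\) and \((t,b,c,y)\) embed these four-dimensional charts as
closed subvarieties of \(\bbA^4\), and both charts are isomorphic to
\(\bbA^4\). In these coordinates, the standard volume form of the first
chart is \(\pm t^{-1}\) times the standard volume form. Hence \(-K_X\) is
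the prime divisor \(\{t=0\}\). It generates \(\Pic X\) because its
complement is \(\bbA^4\).

Away from the origin of \(Y\), one of \(x,y,w\) is nonzero. Then
\eqref{eq:linear} eliminates \((c,d)\), \((a,b)\) or \((a,c)\),
respectively, and \eqref{eq:quadrics} confines the fiber to a plane conic.
Over the origin, \eqref{eq:quadrics} forces \(a=c=0\) on closed points,
and the chart \(t=1\) shows that this whole plane lies in the fiber. Since
\(\dim X=4\), the morphism \(f\) is surjective, and its general fiber is
the smooth conic \(t^2x=a^2-wb^2\). As \(Y\) is normal, all fibers are
connected.
\end{proof}

\begin{remark}
On the chart \(t=1\), the fiber over the origin has the nonreduced ideal
\((ad-bc,a^2,ac,c^2)\). Its support is of type C1 in the notation of
\cite[Table~1]{WZ}. That type is settled there by quoting from
\cite[Theorem~5.9.6]{AW1998} that the target is smooth below an isolated
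plane fiber. Proposition~\ref{prop:example} shows that this assertion
fails as a local statement. Our example has an affine base, and we have
not constructed a projective model. The proof of Theorem~\ref{thm:main}
given above does not use \cite{AW1998}, and it covers such fibers along
with all the others.
\end{remark}

\end{document}
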